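\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\cCAlg}{\mathrm{cCAlg}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
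\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{On the Rigidity of Homology Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Riedel's theorem that the $\E_\infty$-coalgebra $k[X]$ of chains on a
space, with coefficients in a perfect $\F_p$-algebra, has a unique connective lift to the
spherical Witt vectors of $k$. We write derivations as natural transformations between functors on
finite pointed sets, and observe that the Tate construction for $C_p$ kills their source and retains
their target as a summand. The argument uses neither cofree coalgebras nor the homology of
Eilenberg--MacLane spaces. It applies to every space, so the hypothesis that $X$ be connected or
compact can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

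\section{Introduction}
This paper explains why the mod $p$ chains on a space admit no deformations as an
$\E_\infty$-coalgebra. The reason is the familiar one for perfect rings: derivations vanish on
$p$-th powers. We put this in a form that applies directly to the chains on an arbitrary space.

\subsection{Overview}
Fix a prime $p$ and let $X$ be a space. As a module, $\F_p[X]$ usually has many lifts to the
$p$-complete sphere. For $X=\mathbb{CP}^p$, both the suspension spectrum of $X$ and a sum of spheres
are lifts, and the operation $P^1$ tells them apart. Riedel \cite{Rie} showed that the ambiguity
disappears once the comultiplication is taken into account.

Let $W$ be a connective $p$-complete $\E_\infty$-ring such that $\pi_0W$ has no $p$-torsion, and put
$k=\pi_0W/p$. The case treated in \cite{Rie} is that of the spherical Witt vectors $W=\mathbb{W}(k)$
of a perfect $\F_p$-algebra \cite[Example 5.2.7]{EllII}. We write $\cCAlg_R$ for the category of
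$\E_\infty$-coalgebras in $p$-complete $R$-modules and $\cCAlg_R^{\cn}$ for the connective ones.
A \emph{lift} of $C_0\in\cCAlg_k^{\cn}$ is an object $C\in\cCAlg_W^{\cn}$ together with an
equivalence $k\otimes_WC\simeq C_0$.

\begin{maintheorem}\label{thmA}
Let $X$ be any space. The space of lifts of $k[X]$ is contractible, and $W[X]^\wedge_p$ is such a
lift. For every $B\in\cCAlg_W^{\cn}$, base change is an equivalence
\[
\Map_{\cCAlg_W}(B,W[X]^\wedge_p)\xrightarrow{\ \sim\ }\Map_{\cCAlg_k}(k\otimes_WB,k[X]).
\]
\end{maintheorem}

For $X$ connected or compact this is \cite[Theorem A]{Rie}. As there, it rests on the following
infinitesimal property.

\begin{definition}[Riedel]\label{def:etale}
Let $R$ be a connective $p$-complete $\E_\infty$-ring. A coalgebra $C\in\cCAlg_R^{\cn}$ is
\emph{formally \'etale} if for every $B\in\cCAlg_R^{\cn}$ and every connective $p$-complete
$R$-module $M$, base change along the zero section $e\colon R\to R\oplus M$ is an equivalence
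\[
\Map_{\cCAlg_R}(B,C)\xrightarrow{\ \sim\ }\Map_{\cCAlg_{R\oplus M}}(e^*B,e^*C).
\]
\end{definition}

The right adjoint of base change on connective coalgebras is called \emph{Weil restriction}. By the
Yoneda lemma, the condition says that the unit $C\to e_*e^*C$ is an equivalence, which is how it is
phrased in \cite{Rie}. We also reprove the general lifting theorem \cite[Theorem B]{Rie}, although
our proof of Theorem~\ref{thmA} does not use it.

\begin{maintheorem}\label{thmB}
Weil restriction along $W\to k$ is fully faithful on formally \'etale coalgebras and takes them to
formally \'etale coalgebras. If $C_0\in\cCAlg_k^{\cn}$ is formally \'etale, then its space of lifts
is contractible, and its Weil restriction is such a lift.
\end{maintheorem}

The substance of Theorem~\ref{thmA} lies in the next statement.

\begin{maintheorem}\label{thmC}
For every space $X$ and every connective $p$-complete $\E_\infty$-ring $R$, the coalgebra
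$R[X]^\wedge_p$ is formally \'etale.
\end{maintheorem}

When $R$ is an $\F_p$-algebra and $X$ is connected or compact, this is \cite[Theorem C]{Rie}, where
the case of a general space is left open. For compact $X$, Riedel dualizes and uses the vanishing of
the cotangent complex of mod $p$ cochains, due to Mandell and Lurie \cite{Man,DAG}. For connected $X$,
he passes to nilpotent spaces and then, through the Bousfield--Kan resolution and Postnikov towers, to
Eilenberg--MacLane spaces. For these he uses the presentation of their chains as pullbacks of cofree
coalgebras. That presentation is the main technical result of Bachmann--Burklund \cite{BB}, obtained
from Mandell's computation by an analysis of pro-objects and polynomial functors.

Our argument replaces all of these steps. Suppose that $X$ is pointed. First order deformations of
the base point of $R[X]^\wedge_p$ are natural transformations
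\[
t(I_+)\longrightarrow M[X^I]^\wedge_p
\]
of contravariant functors of the finite pointed set $I_+$, where $t$ takes wedges to products. Now
replace $I$ by $I\times C_p$ and apply the Tate construction. This kills $t$, because
$t((I\times C_p)_+)$ is induced. On the other side it loses no information when $M$ is an
$\F_p$-vector space, because the diagonal $M[Y]\to M[Y^p]^{tC_p}$ has a left inverse natural in the
space $Y$. Hence every such transformation is null. For an infinite loop space, translation moves
any other point to the base point, and the chains on any space are a split totalization of chains on
infinite loop spaces. The only group cohomology that we compute is $\widehat H^0(C_p;M)=M$.

Several ingredients have a history. The functor $t$ and its role in the Andr\'e--Quillen theory of
$\E_\infty$-algebras go back to Pirashvili--Richter \cite{PR}; see also Basterra--McCarthy \cite{BM}.
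The Tate construction on $p$-th tensor powers is studied in \cite[\S2.2]{DAG} and
\cite[\S III.1]{NS}. It underlies Yuan's models for finite spaces \cite{Yua} and the coalgebra
Frobenius of \cite[\S3]{BB} and \cite{Nik}. Our left inverse is a variant of the projection that
\cite[\S3]{BB} constructs for finite dimensional spaces. The resolution by infinite loop spaces is
the stable analogue of the one in \cite{BK} (see \cite{BH}), and \cite{Rie} also exploits its extra
degeneracy in the $\F_p$-linear case. The two towers of Section~\ref{sec:lift} are those of
\cite{Rie}. For algebras, Burklund--Subramanian \cite{BS} have recently constructed unique spherical
lifts of bounded below perfect $\E_\infty$-$\F_p$-algebras, within a theory based on Dyer--Lashof
operations. We use neither those operations nor the Segal conjecture, on which the Frobenius of
\cite{Nik} depends.

\subsection*{Outline}
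Section~\ref{sec:coalg} gives a formula for mapping spaces of coalgebras and derives from it the
description of derivations in terms of $t$. Section~\ref{sec:homology} contains the Frobenius
argument and the proof of Theorem~\ref{thmC}. In Section~\ref{sec:lift} we deduce
Theorem~\ref{thmA} and then prove Theorem~\ref{thmB}.

\subsection*{Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories, and (co)algebras are $\E_\infty$. We write $\Map$ for
mapping spaces and $\map$ for mapping spectra. We enlarge the universe when forming presheaves on a
large category.
\item From now on, a \emph{ring} is a connective $p$-complete $\E_\infty$-ring, and $\Mod_R$ is the
category of $p$-complete $R$-modules with the completed tensor product. For a module $M$ and a space
$Y$ we put $M[Y]=(M\otimes\Sigma^\infty_+Y)^\wedge_p$. Over an $\F_p$-algebra these completions change
nothing.
\item The category $\Sp$ of spectra and the functor $\Sigma^\infty_+$ are not completed.
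\item $\Fin$ and $\Fin_*$ are the categories of finite sets and of finite pointed sets.
\end{enumerate}

\section{Coalgebras}\label{sec:coalg}
In this section we rewrite maps of coalgebras as maps of algebras in a functor category. This makes
the usual theory of derivations available. Everything here is formal. We use that the product of
coalgebras is their tensor product \cite[Proposition 3.2.4.7]{HA}, so that $X\mapsto R[X]$ is a
functor from spaces to $\cCAlg_R$ which preserves finite products.

\subsection{Mapping spaces}
Let $J$ be a small category with finite coproducts, regarded as symmetric monoidal under the
coproduct. We give $\cD_J=\Fun(J^\op,\Sp)$ the Day convolution product
\cite[\S2.2.6, \S4.8.1]{HA}, \cite{Gla}. Its commutative algebras are the lax symmetric monoidal
functors, and the functor $u\mapsto h_u=\Sigma^\infty_+\Map_J(-,u)$ is symmetric monoidal. Every
$u\in J$ is a commutative algebra under the fold map, and hence so is $h_u$.

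Fix a ring $R$ and a coalgebra $B\in\cCAlg_R$. For an $R$-algebra $R'$ and $C\in\cCAlg_R$ put
\[
\cM(R',C)=\Map_{\cCAlg_{R'}}(R'\otimes_RB,\;R'\otimes_RC).
\]
The comultiplication of $B$ makes $\map_R(B,-)\colon\Mod_R\to\Sp$ lax symmetric monoidal.

\begin{lemma}\label{lem:yoneda}
Let $C^\bullet\colon J^\op\to\cCAlg_R$ preserve finite products. There is an equivalence
\[
\cM(R',C^u)\simeq\Map_{\CAlg(\cD_J)}\bigl(h_u,\;\map_R(B,R'\otimes_RC^\bullet)\bigr),
\]
natural in $R'$, in $C^\bullet$ and in $u\in J$.
\end{lemma}

\begin{proof}
There is a tautological algebra map $h_u\to\map_R(C^u,C^\bullet)$. Composing it with base change to
$R'$, and then with restriction along a coalgebra map $R'\otimes_RB\to R'\otimes_RC^u$, gives a
natural map from left to right. Here we use the adjunction
$\map_{R'}(R'\otimes_RB,-)\simeq\map_R(B,-)$. By the same adjunction we may assume that $R'=R$.

View $B$ and $C^u$ as commutative algebras in $\mathcal{C}=\Mod_R^\op$, and $C^\bullet$ as a symmetric
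monoidal functor $c\colon J\to\mathcal{C}$. The Yoneda embeddings $y$ into presheaves of spaces are
fully faithful and symmetric monoidal. The left Kan extension $c_!\colon\cP(J)\to\cP(\mathcal{C})$ is
symmetric monoidal with $c_!y\simeq yc$, so the adjunction $c_!\dashv c^*$ passes to commutative
algebras. Therefore
\[
\Map_{\CAlg(\mathcal{C})}(C^u,B)\simeq\Map_{\CAlg(\cP(\mathcal{C}))}(c_!yu,yB)
\simeq\Map_{\CAlg(\cP(J))}(yu,c^*yB).
\]
Since $c^*yB=\Omega^\infty\map_R(B,C^\bullet)$, the adjunction $\Sigma^\infty_+\dashv\Omega^\infty$
finishes the proof.
\end{proof}

We obtain the well known principle that a limit which is preserved by all tensor powers is a limit
of coalgebras, in a form that lets the base ring vary.

\begin{corollary}\label{cor:limits}
Let $(R',C)\to(R_\alpha,C_\alpha)$ be a cone of pairs consisting of an $R$-algebra and an
$R$-coalgebra. Suppose that
\[
R'\otimes_RC^{\otimes n}\simeq\lim_\alpha R_\alpha\otimes_RC_\alpha^{\otimes n}
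\qquad\text{for all }n\ge0.
\]
Then $\cM(R',C)\simeq\lim_\alpha\cM(R_\alpha,C_\alpha)$. In particular, $\cM(-,C)$ preserves
pullbacks.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:yoneda} with $J=\Fin$, with $C^I=C^{\otimes I}$, and with $u$ a point. Limits in
$\CAlg(\cD_J)$ are computed objectwise. The last claim holds because tensor products are exact.
\end{proof}

\subsection{Derivations at a base point}
Now take $J=\Fin_*$. Write $\cD=\Fun(\Fin_*^\op,\Sp)$, with unit $\one=h_*$, and let
$\cA=\CAlg(\cD)_{/\one}$ be the category of augmented algebras. The augmentation ideal defines an
equivalence $\Sp(\cA)\simeq\cD$, under which $\Omega^\infty$ takes $N$ to the split square zero
extension $\one\oplus N$ \cite[\S7.3.4]{HA}. The algebra $h=h_{S^0}$ is augmented by $S^0\to *$. Let
$t\in\cD$ correspond to its suspension spectrum, so that
\[
\Map_\cA(h,\one\oplus N)\simeq\Map_\cD(t,N).
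\]
We need only one property of $t$, which expresses the Leibniz rule.

\begin{lemma}\label{lem:additive}
For every finite set $I$, restriction is an equivalence $t(I_+)\to\prod_{i\in I}t(\{i\}_+)$.
\end{lemma}

\begin{proof}
The augmentation ideal functor $\cA\to\cD$ is conservative and preserves limits and sifted colimits.
So filtered colimits commute with finite limits in $\cA$, and the usual formula
$\Omega^\infty\Sigma^\infty\simeq\colim_n\Omega^n\Sigma^n$ applies. It gives
$t\simeq\colim_n\Sigma^{-n}N_n$, where $N_n$ is the augmentation ideal of the suspension $\Sigma^nh$
formed in $\cA$.

Pointed spaces are freely generated by $\Fin_*$ under sifted colimits. The functor $K\mapsto h_K$
from $\Fin_*$ to $\cA$ preserves finite coproducts, so it extends to a colimit preserving functor on
pointed spaces \cite[Proposition 5.5.8.15]{HTT}. This extension takes $S^n$ to $\Sigma^nh$. On
underlying objects it is $K\mapsto\Sigma^\infty_+\Map_*(-,K)$, since both functors preserve sifted
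colimits and they agree on $\Fin_*$. Hence $N_n(I_+)\simeq\Sigma^\infty\bigl((S^n)^I\bigr)$. The map
from this spectrum to $\prod_I\Sigma^\infty S^n$ has $2n$-connective fiber. Desuspend $n$ times and
pass to the colimit.
\end{proof}

For a pointed space $X$, write $X^\bullet$ for the functor $I_+\mapsto\Map_*(I_+,X)=X^I$.

\begin{proposition}\label{prop:der}
Let $X$ be a pointed space and $M$ a connective $R$-module. The fiber of
\[
\cM(R\oplus M,R[X])\longrightarrow\cM(R,R[X])
\]
over the constant map $B\to R\to R[X]$ is $\Map_\cD\bigl(t,\map_R(B,M[X^\bullet])\bigr)$.
\end{proposition}

\begin{proof}
The functor $E\colon\Mod_R\to\cD$ given by $E(P)=\map_R(B,P[X^\bullet])$ is exact and lax symmetric
monoidal. Lemma~\ref{lem:yoneda}, applied to $C^\bullet=R[X^\bullet]$, identifies the map in question
with
\[
\Map_{\CAlg(\cD)}(h,E(R\oplus M))\longrightarrow\Map_{\CAlg(\cD)}(h,E(R)).
\]
By naturality with respect to $S^0\to *$, the constant map corresponds to $h\to\one\to E(R)$. The
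fiber is therefore $\Map_\cA(h,\one\times_{E(R)}E(R\oplus M))$.

The functor $R'\mapsto\one\times_{E(R)}E(R')$ from augmented $R$-algebras to $\cA$ preserves finite
limits. It thus takes the spectrum object $\{R\oplus\Sigma^nM\}_{n\geq0}$ to a spectrum object of
$\cA$. The zeroth term of the latter has augmentation ideal $E(M)$, so it is $\one\oplus E(M)$. The
claim now follows from the definition of $t$.
\end{proof}

\section{Homology coalgebras}\label{sec:homology}
In this section we show that the space in Proposition~\ref{prop:der} is contractible, and we deduce
Theorem~\ref{thmC}.

\subsection{The Frobenius}

\begin{construction}
The projection $(I\times C_p)_+\to I_+$ is natural in $I_+\in\Fin_*$. It is equivariant for the
translation action of $C_p$ on the source and the trivial action on the target. For $F\in\cD$ we
obtain a map
\[
\varphi_F\colon F(I_+)\longrightarrow F((I\times C_p)_+)^{hC_p}\longrightarrow
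F((I\times C_p)_+)^{tC_p}=:(\Phi F)(I_+).
\]
It is a morphism $F\to\Phi F$ in $\cD$, natural in $F$. We call it the \emph{Frobenius} of $F$.
\end{construction}

\begin{proposition}\label{prop:frob}
If $\varphi_F$ has a left inverse in $\cD$, then $\map_\cD(t,F)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:additive}, the $C_p$-spectrum $t((I\times C_p)_+)\simeq\prod_{C_p}t(I_+)$ is
induced. Hence $\Phi(\Sigma^jt)=0$ for all $j\in\mathbb{Z}$. For any $d\colon\Sigma^jt\to F$,
naturality shows that $\varphi_F\circ d$ factors through $\Phi(\Sigma^jt)$. So $\varphi_F\circ d$ is
null, and therefore $d$ is null.
\end{proof}

\begin{lemma}\label{lem:split}
Let $V$ be an $\F_p$-vector space. The map of spectra
\[
\delta_Y\colon V[Y]\longrightarrow V[Y^p]^{hC_p}\longrightarrow V[Y^p]^{tC_p}
\]
induced by the diagonal has a left inverse which is natural in the space $Y$.
\end{lemma}

\begin{proof}
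All tensor products in this proof are over $\F_p$. Consider the functor
\[
T\colon\Mod_{\F_p}\to\Sp,\qquad T(N)=(V\otimes N^{\otimes p})^{tC_p},
\]
so that the target of $\delta_Y$ is $T(\F_p[Y])$. This functor is exact, by the argument of
\cite[Proposition III.1.1]{NS}. Namely, a cofiber sequence $N'\to N\to N''$ gives a finite equivariant
filtration of $N^{\otimes p}$ whose outer layers are $(N')^{\otimes p}$ and $(N'')^{\otimes p}$ and
whose other layers are induced.

The restriction of $T$ to perfect modules is exact, so its left Kan extension to $\Mod_{\F_p}$
preserves colimits. By Morita theory \cite[Proposition 7.1.2.4]{HA}, this extension is $-\otimes K$
for an $\F_p$-module $K$ with underlying spectrum $T(\F_p)=V^{tC_p}$. We get a natural map
\[
N\otimes K\longrightarrow T(N)
\]
which is an equivalence for perfect $N$. It is an equivalence for discrete $N$ as well, because the
Tate cohomology groups $\widehat H^*(C_p;V\otimes N^{\otimes p})$ commute with filtered colimits of
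vector spaces $N$. By exactness it is an equivalence for all bounded $N$.

We have $\pi_0K=\widehat H^0(C_p;V)=V$. As $\F_p$ is a field, there is an $\F_p$-linear map
$\rho\colon K\to V$ which is the identity on $\pi_0$. For connective $N$, define a natural map
\[
r\colon T(N)\longrightarrow\lim_nT(\tau_{\le n}N)\simeq\lim_n\,(\tau_{\le n}N)\otimes K
\xrightarrow{\ \rho\ }\lim_n\,(\tau_{\le n}N)\otimes V\simeq N\otimes V.
\]
Then $r\delta$ is a natural endomorphism of the colimit preserving functor $Y\mapsto V[Y]$. When $Y$
is a point it is the composite $V\to V^{tC_p}\xrightarrow{\rho}V$, which is an equivalence. So
$r\delta$ is an equivalence for every $Y$, and $(r\delta)^{-1}r$ is the required left inverse.
\end{proof}

The module structure on $K$ comes from the variable $N$ and not from the coefficients $V$. We
therefore make no claim that $r$ is $\F_p$-linear. This causes no trouble, since the objects of $\cD$
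take values in spectra.

\subsection{Formal \'etaleness}
We pass from vector spaces to general coefficients in the usual way.

\begin{remark}\label{rem:devissage}
Let $M$ be a connective module over a ring $R$. Then $M\simeq\lim_mM/p^m$, and each $M/p^m$ is an
iterated extension of copies of $M/p$. Further, $M/p\simeq\lim_n\tau_{\le n}(M/p)$, and each
$\tau_{\le n}(M/p)$ is an iterated extension of modules $\Sigma^iV$ with $i\ge0$ and $V$ a discrete
$\pi_0R/p$-module. Both limits are preserved by tensoring with a connective module. For the first
this holds because tensor products are completed, and for the second by connectivity.
\end{remark}

\begin{corollary}\label{cor:vanish}
Let $X$ be a pointed space, $M$ a connective $R$-module and $B$ any $R$-module. Then
$\map_\cD\bigl(t,\map_R(B,M[X^\bullet])\bigr)=0$.
\end{corollary}

\begin{proof}
The objects $F\in\cD$ with $\map_\cD(t,F)=0$ are closed under limits, shifts and extensions. If $V$
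is an $\F_p$-vector space, the Frobenius of $V[X^\bullet]$ is $\delta_{X^\bullet}$. So $V[X^\bullet]$
is such an object, by Proposition~\ref{prop:frob} and Lemma~\ref{lem:split}. By
Remark~\ref{rem:devissage}, so is $M[X^\bullet]$. This is the case $B=R$. The general case follows
because the shifts of $R$ generate $\Mod_R$ under colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $B$ and $M$ as in Definition~\ref{def:etale}. For every space $X$, the map
\[
\pi_X\colon\cM(R\oplus M,R[X])\longrightarrow\cM(R,R[X])
\]
has a section given by base change along $e$. We must show that $\pi_X$ is an equivalence.

First let $X$ be an infinite loop space, pointed by its unit. Both sides preserve finite products in
$X$, so $\pi_X$ is a homomorphism of grouplike $\E_\infty$-spaces. It is surjective on components
because it has a section. Its fiber over the unit is contractible by Proposition~\ref{prop:der} and
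Corollary~\ref{cor:vanish}. Hence it is an equivalence.

Now let $X$ be arbitrary. The monad $Q=\Omega^\infty\Sigma^\infty_+$ gives a coaugmented cosimplicial
space $X\to Q^{\bullet+1}X$. After applying $\Sigma^\infty_+$ it becomes split, with extra
codegeneracies given by the counit of $\Sigma^\infty_+\dashv\Omega^\infty$. Split cosimplicial objects
are preserved by every functor and are limit diagrams \cite[Lemma 6.1.3.16]{HTT}. Apply this to the
functors $Z\mapsto(R'\otimes Z^{\otimes n})^\wedge_p$ on spectra, where $R'$ is $R$ or $R\oplus M$.
Corollary~\ref{cor:limits} then shows that $\pi_X$ is the totalization of the maps
$\pi_{Q^{\bullet+1}X}$. These are equivalences by the first case.
\end{proof}

\section{Lifting to the spherical Witt vectors}\label{sec:lift}
In this section we pass from split square zero extensions to the map $W\to k$. For
Theorem~\ref{thmA} a lift is already at hand, so only mapping spaces have to be compared. For
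Theorem~\ref{thmB} we also have to construct the lift.

\subsection{Lifting homology coalgebras}
Recall that a map of rings $R'\to R$ is a \emph{square zero extension} by a connective $R$-module $M$
if it fits into a pullback
\begin{equation}\label{eq:square}
\begin{tikzcd}
R' \arrow[r] \arrow[d] & R \arrow[d,"e"] \\
R \arrow[r,"d"] & R\oplus\Sigma M
\end{tikzcd}
\end{equation}
of rings over $R$, where $e$ is the zero section. By \cite[\S7.4.1]{HA}, all transition maps in the
two towers
\begin{equation}\label{eq:towers}
\cdots\to\tau_{\le1}W\to\tau_{\le0}W=\pi_0W,\qquad\qquad\cdots\to\pi_0W/p^2\to\pi_0W/p=k
\end{equation}
are square zero extensions. For every connective $W$-module $N$ we have
\begin{equation}\label{eq:converge}
N\simeq\lim_n\,(\tau_{\le n}W)\otimes_WN,\qquad\quad
\pi_0W\otimes_WN\simeq\lim_m\,(\pi_0W/p^m)\otimes_WN.
\end{equation}
The first equivalence holds by connectivity. The second holds by $p$-completeness, since $\pi_0W$ has
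no $p$-torsion.

\begin{remark}[Nakayama]\label{rem:nakayama}
Let $R'\to R$ be a map of rings which induces an isomorphism $\pi_0R'/p\cong\pi_0R/p$. Let $N$ be a
nonzero connective $R'$-module with lowest homotopy group $\pi_jN$. Then $R\otimes_{R'}N$ is
$j$-connective and $\pi_j(R\otimes_{R'}N)/p\cong\pi_j(N)/p$, which is nonzero because $N$ is
$p$-complete. So base change preserves the degree of the lowest homotopy group. In particular it
detects equivalences between connective modules.
\end{remark}

\begin{lemma}\label{lem:step}
Let $R'\to R$ be a square zero extension and let $B,C\in\cCAlg_{R'}^{\cn}$. If $R\otimes_{R'}C$ is
formally \'etale, then base change is an equivalence
\[
\Map_{\cCAlg_{R'}}(B,C)\xrightarrow{\ \sim\ }\Map_{\cCAlg_R}(R\otimes_{R'}B,R\otimes_{R'}C).
\]
\end{lemma}

\begin{proof}
View \eqref{eq:square} as a square of $R'$-algebras. By Corollary~\ref{cor:limits}, the functor
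$\cM(-,C)$ takes it to a pullback. This functor inverts $e$ by hypothesis, so it also inverts the left
vertical map.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that the base change of $C\in\cCAlg_W^{\cn}$ to each ring in \eqref{eq:towers} is formally
\'etale. Then for every $B\in\cCAlg_W^{\cn}$, base change is an equivalence
\[
\Map_{\cCAlg_W}(B,C)\xrightarrow{\ \sim\ }\Map_{\cCAlg_k}(k\otimes_WB,k\otimes_WC),
\]
and the space of lifts of $k\otimes_WC$ is contractible.
\end{proposition}

\begin{proof}
Applying \eqref{eq:converge} to $N=C^{\otimes n}$, we see from Corollary~\ref{cor:limits} that
\[
\cM(W,C)\simeq\lim_n\cM(\tau_{\le n}W,C),\qquad\cM(\pi_0W,C)\simeq\lim_m\cM(\pi_0W/p^m,C).
\]
All transition maps are equivalences by Lemma~\ref{lem:step}, which proves the first claim.

That claim says that $(C,\mathrm{id})$ is a final object in the category of pairs consisting of some
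$B\in\cCAlg_W^{\cn}$ and a map $k\otimes_WB\to k\otimes_WC$. The lifts span a full subcategory of this
category. It contains the final object, and it is a groupoid by Remark~\ref{rem:nakayama}. Hence it is
contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The base change of $W[X]$ to a ring $R$ is $R[X]$, which is formally \'etale by Theorem~\ref{thmC}.
Apply Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Lifting formally \'etale coalgebras}
It remains to prove Theorem~\ref{thmB}. We first show that formal \'etaleness can be tested modulo
$p$.

\begin{lemma}\label{lem:detect}
Let $R$ be a ring, let $\kappa=\pi_0R/p$, and let $C\in\cCAlg_R^{\cn}$. If $\kappa\otimes_RC$ is
formally \'etale, then so is $C$.
\end{lemma}

\begin{proof}
Fix a connective coalgebra $B$ and a point $f\in\cM(R,C)$. Let $D(M)$ be the fiber of
$\cM(R\oplus M,C)\to\cM(R,C)$ over $f$. By Corollary~\ref{cor:limits}, the functor $D$ preserves
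fiber sequences of connective modules and the two limits of Remark~\ref{rem:devissage}. So it
suffices to show that $D(M)$ is contractible when $M$ is a connective $\kappa$-module. In that case
$R\oplus M\simeq R\times_\kappa(\kappa\oplus M)$. Hence $D(M)$ is a fiber of
$\cM(\kappa\oplus M,C)\to\cM(\kappa,C)$, and this map is an equivalence by hypothesis.
\end{proof}

Next we need patching for connective modules. This is standard (compare
\cite[Theorem 16.2.0.2]{SAG}), and we include a proof that covers the three cases we use.

\begin{lemma}\label{lem:patch}
Let $R'\simeq\lim_\alpha R_\alpha$ be the pullback \eqref{eq:square} or the limit of one of the towers
\eqref{eq:towers}. Then base change is an equivalence
$\cCAlg_{R'}^{\cn}\simeq\lim_\alpha\cCAlg_{R_\alpha}^{\cn}$.
\end{lemma}

\begin{proof}
Forming coalgebras preserves limits of symmetric monoidal categories, so it suffices to treat
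connective modules. Base change $F\colon\Mod_{R'}\to\lim_\alpha\Mod_{R_\alpha}$ has the exact right
adjoint $G(N)=\lim_\alpha N_\alpha$. The unit is an equivalence on connective modules, by exactness or
by \eqref{eq:converge}.

Let $N=(N_\alpha)$ be a compatible family of connective modules. The maps between the $R_\alpha$ have
connective fibers, and hence so do the maps between the $N_\alpha$. It follows that $G(N)$ is
connective and that $\pi_0G(N)$ surjects onto each $\pi_0N_\alpha$. If $N\ne0$, then by
Remark~\ref{rem:nakayama} all $N_\alpha$ have their lowest homotopy group in the same degree $j$.
Applying what we just showed to $\Sigma^{-j}N$ gives $G(N)\ne0$. Finally, the cofiber of the counit
$FG(N)\to N$ is a family of connective modules which is killed by $G$. So it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $C_0\in\cCAlg_k^{\cn}$ be formally \'etale. We first construct a lift to $W$. By
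Lemma~\ref{lem:patch} for the two towers, it suffices to extend a lift $C\in\cCAlg_R^{\cn}$ of $C_0$
across one transition map $R'\to R$ of \eqref{eq:towers}. By Lemma~\ref{lem:patch} for the square
\eqref{eq:square}, it suffices for this to find an equivalence $d^*C\simeq e^*C$. Both sides have
base change $C$ along the square zero extension $R\oplus\Sigma M\to R$, and $C$ is formally \'etale by
Lemma~\ref{lem:detect}. So Lemma~\ref{lem:step} lifts the identity of $C$ to a map $d^*C\to e^*C$,
and this map is an equivalence by Remark~\ref{rem:nakayama}.

Let $\widetilde C\in\cCAlg_W^{\cn}$ be the resulting lift. By Lemma~\ref{lem:detect}, it is formally
\'etale, as are its base changes to the rings in \eqref{eq:towers}. Proposition~\ref{prop:unique} now
shows that the space of lifts of $C_0$ is contractible. It also shows that $\widetilde C$ represents
the functor $B\mapsto\Map_{\cCAlg_k}(k\otimes_WB,C_0)$. Thus $\widetilde C$ is the Weil restriction of
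$C_0$, and the counit $k\otimes_W\widetilde C\to C_0$ is an equivalence. This implies that Weil
restriction is fully faithful on formally \'etale coalgebras.
\end{proof}

\end{document}
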